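\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}

\title{Listing acylindrical geometric splittings\\ without the Rips machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touikan gave an algorithm that lists, up to automorphism, the
$\kappa$-acylindrical splittings represented by tracks in a finite
2-complex whose fundamental group has no 2-torsion. We give a short
elementary proof. It bounds the size of the tracks explicitly, so the
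algorithm no longer needs a solution to the word problem. As in the
original proof, the edges of the universal cover must embed in the dual
tree. This hypothesis is missing from the original statement, and we
show by example that the statement is false without it.
\end{abstract}

\section{Introduction}

A finite 2-complex may contain infinitely many tracks, and each of them
splits its fundamental group. The main theorem of \cite{Tou} is an
effective counterpart of a finiteness theorem of Sela
\cite[Theorem 4.3]{Sela}. It says that one can compute a finite list of
tracks that accounts, up to automorphism, for all of these splittings
that are $\kappa$-acylindrical. We give a new proof of this result,
which is Theorem~\ref{thm:main} below. One of its consequences is the
following.

\begin{mainthm}[Touikan]\label{thm:free}
Given a finite presentation of a group $G$ with no element of order 2,
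together with a solution to its word problem, one can decide whether $G$
is a free product of two nontrivial groups.
\end{mainthm}

This is deduced in Section~\ref{sec:free}. Before \cite{Tou}, free
decompositions could be found in special classes of groups. Diao and
Feighn treated graphs of free groups \cite{DF}, Kharlampovich and
Myasnikov treated limit groups \cite{KM}, and Dahmani and Groves treated
certain relatively hyperbolic groups \cite{DG}. Groves and Wilton showed
that the word problem suffices to recognize free groups \cite{GW}.

We know of no proof of Theorem~\ref{thm:main} other than the original
one, in a paper of seventy pages. That proof runs the Rips machine
\cite{BF} as an elimination process in the manner of Makanin and
Razborov \cite{Mak,Raz}, and sorts its infinite branches into three
types. The hardest type needs periodic mergers, a recursion on auxiliary
elimination trees, and a version of Bulitko's lemma from a separate
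paper \cite{TouB}. We use none of this. Apart from basic facts on
tracks, folds and Bass--Serre trees, we quote only Dirichlet's
approximation theorem and one property of Lyndon words.

The statement in \cite{Tou} needs one correction. Its proof takes for
granted that a segment of an edge which crosses the track $k$ times
gives an arc of length $k$ in the dual tree; see the proof of
\cite[Lemma 4.12]{Tou}. We call a track with this property \emph{taut}.
A condition of this kind belongs to the usual definition of a geometric
action (compare \cite{LP}), but it is not written into the definitions
of \cite{Tou}. Without it the theorem is false, as we show in
Section~\ref{sec:example}. We therefore state it explicitly. The
applications in \cite{Tou} only require tracks that come from
resolutions, and these are taut.

\subsection{Sources of the ideas}

Our argument is modelled on Plandowski's method for word equations
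\cite{PR,Pla}, extended to free groups in \cite{DGH}. In that method a
solution is examined through windows of decreasing length, and its
description stays small apart from high powers. The graphs $\Gamma_r$
below are analogues of the Rauzy graphs of symbolic dynamics, and they
are related by Stallings folds \cite{Sta}. Bounding the powers in a
minimal solution goes back to Bulitko \cite{Bul}; see also \cite{KP}.
The cocycle in Lemma~\ref{lem:shift} is a rounded form of a counting
function of Brooks \cite{Bro}.

From \cite{Tou} we take the treatment of relative splittings, the
principle that a repeated complex yields an automorphism, and the idea
of shortening a spiralling track by a Dehn twist. Part (ii) of
Theorem~\ref{thm:main} is sketched in \cite[\S1.6]{Tou}, with reference
to Delzant \cite{Del}. What we add is a way to run Plandowski's scheme
on the 2-complex itself, so that the group and the tree are preserved,
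and a direct proof that every high power can be shortened by an
automorphism.

\subsection{Outline of the paper}

The rest of this section fixes the definitions, states the main result,
and gives the counterexample and the application.

In Section~\ref{sec:zip} we triangulate the complex and zip up each
corner until at most $r$ arcs of the track are left in it. This gives
complexes $K_r$. Acylindricity is needed only to show that zipping down
to $K_\kappa$ neither changes the group nor folds an edge back on
itself. The track in $K_\kappa$ is small, and the original edges become
long words in $K_\kappa$.

In Section~\ref{sec:period} we use Dehn twists to remove all high powers
from these words. In Section~\ref{sec:rep} we observe that, once this is
done, the complexes $K_r$ have boundedly many shapes. The theorem
follows by counting.

\subsection{Tracks and their dual trees}\label{sec:tracks}

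Throughout, $C$ is a finite connected polygonal 2-complex,
$G=\pi_1(C)$, and $\kappa\geq1$ is an integer. Groups act on trees
without inversions, and maps of trees send edges to edges. An action is
\emph{$\kappa$-acylindrical} if only the identity fixes an arc of length
$\kappa+1$ pointwise.

As in \cite{Tou}, a \emph{pattern} is an embedded graph $P\subset C$
that avoids the vertices, has a product neighbourhood $P\times[-1,1]$,
and meets each 2-cell in finitely many arcs, each joining two different
sides. A \emph{track} is a connected pattern. The \emph{weight} $w(P)$
is the number of points of $P$ on the 1-skeleton.

The \emph{dual tree} $T(P,C)$ has an edge for each component of the
preimage $\tilde P$ in the universal cover $\tilde C$, and a vertex for
each component of $\tilde C\setminus\tilde P$. Its edge stabilizers are
the conjugates of the images in $G$ of the fundamental groups of the
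tracks of $P$.

Tracks $t\subset C$ and $t'\subset C'$ are \emph{equivalent}, written
$t\sim t'$, if there is an isomorphism of their dual trees that is
equivariant with respect to some isomorphism
$\pi_1(C)\to\pi_1(C')$. When $C=C'$, this is the
$\mathrm{Aut}(G)$-equivalence of \cite{Tou}.

\begin{defn}
A pattern $P$ \emph{resolves} a $G$-tree $T$ if there is an equivariant
map $T(P,C)\to T$ under which the points of $\tilde P$ on any one edge
of $\tilde C$ give distinct edges of $T$. A track $t$ is \emph{taut} if
each edge of $\tilde C$ meets each component of $\tilde t$ at most once.
\end{defn}

Thus a taut track resolves its own dual tree, and every track of a
resolving pattern is taut.

Every $G$-tree $T$ is resolved by a pattern, by Dunwoody's construction
\cite{Dun,DS}. Send the vertices of $\tilde C$ equivariantly to vertices
of $T$, send the edges to geodesics, and mark the preimages of the
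midpoints of edges of $T$. The boundary of a 2-cell then reads a closed
path in $T$. Reduce it freely, and join by an arc each pair of marked
points that cancel. Doing this equivariantly gives the pattern.

Our argument needs only the following consequence of acylindricity.

\begin{defn}
Arcs in a 2-cell are \emph{parallel} if they join the same two sides. A
\emph{band of width $k\geq 2$} is the rectangle between the outermost of
$k$ consecutive parallel arcs. Its other two sides are its \emph{bases}.
A \emph{closed strip} is a cyclic sequence of bands, each ending on the
base where the next begins. Glued together, these bands form an annulus
or a M\"obius band mapped to $C$.

A track is \emph{$\kappa$-narrow} if each of its closed strips of width
greater than $\kappa$ is an annulus whose core is nullhomotopic in $C$.
\end{defn}

\begin{lem}[compare {\cite[Lemma 4.12]{Tou}}]\label{lem:narrow}
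Suppose that $G$ has no element of order 2 and that $P$ resolves a
$\kappa$-acylindrical tree $T$. Then every track of $P$ is
$\kappa$-narrow.
\end{lem}

\begin{proof}
Take a closed strip of width greater than $\kappa$ for one of the
tracks. Cut it along a base and lift it to $\tilde C$. The lift runs
from a segment $\mu$ to $g\mu$, where $g$ is represented by the core.
The segments $\mu$ and $g\mu$ cross the same components of $\tilde P$,
so they give the same arc of $T$, and this arc has length greater than
$\kappa$. If the strip is an annulus, then $g$ fixes the arc, so $g=1$.
If it were a M\"obius band, then $g$ would reverse the arc, and so would
have order 2.
\end{proof}

\subsection{Splittings relative to subgroups}

Let $S=\{S_j\}$ be a finite family of finite sets of edge loops at a
vertex $v$ of $C$. Let $H_j\leq G$ be generated by $S_j$, and put
$\calH=\{H_j\}$. A $G$-tree is \emph{relative to $\calH$} if each $H_j$
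fixes a vertex.

Following \cite{Tou}, we enlarge $C$ to a complex $C_S$. For each $j$,
add an edge $\alpha_j$ from $v$ to a new vertex $v_j$. For each
$h\in S_j$, add a loop $e_h$ at $v_j$ and a 2-cell with boundary
$\alpha_je_h\ol\alpha_j\ol h$. Then $C_S$ collapses onto $C$, which
identifies $\pi_1(C_S)$ with $G$ explicitly. Call a pattern in $C_S$
\emph{relative} if it misses all the loops $e_h$. Its dual tree is then
relative to $\calH$.

\begin{lem}\label{lem:relative}
Every $G$-tree $T$ relative to $\calH$ is resolved by a relative pattern
in $C_S$. If $T=T(t,C)$ for a taut track $t$, this pattern can be chosen
to be a track with dual tree $T$.
\end{lem}

\begin{proof}
Fix a lift $\tilde v$ of $v$. For the first claim, use Dunwoody's
construction, sending the end of the lift of $\alpha_j$ at $\tilde v$ to
a vertex $o_j$ fixed by $H_j$.

For the second claim, keep $t$ in $C$ and use the construction only in
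the new cells. Let $o\in T$ be the vertex given by $\tilde v$, and
choose $o_j$ as close to $o$ as possible. Each edge $\epsilon$ of
$[o,o_j]$ is then moved by some $h\in S_j$. Since $h$ preserves
distances from $o_j$, the edge $\epsilon$ does not lie in $h[o,o_j]$. So
in the 2-cell belonging to $h$, the point of $\alpha_j$ that corresponds
to $\epsilon$ is joined by an arc to a point of $t$. Hence the resulting
pattern $t'$ is connected.

Since $t'$ contains $t$, the map $T(t',C_S)\to T$ does not enlarge edge
stabilizers. Each tree has one orbit of edges, so the map is bijective
on edges. It is therefore an isomorphism.
\end{proof}

\subsection{The main result}

\begin{mainthm}\label{thm:main}
There is an algorithm that, given $C$, $\kappa$ and $S$, produces
finitely many tracks $t_1,\dots,t_\nu$ in $C_S$, each giving a splitting
of $G$ relative to $\calH$. If $G$ has no element of order 2, then the
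following hold.
\begin{enumerate}[(i)]
\item Suppose that a $\kappa$-acylindrical splitting of $G$ relative to
$\calH$ is represented by a taut track $t$ in $C$, or by a taut relative
track $t$ in $C_S$. Then $t\sim t_i$ for some $i$.
\item Every $\kappa$-acylindrical $G$-tree relative to $\calH$,
geometric or not, is resolved by a pattern in $C_S$ each of whose tracks
is equivalent to some $t_i$.
\end{enumerate}
\end{mainthm}

Part (i) is the main theorem of \cite{Tou}, with tautness made explicit
and with the solution to the word problem removed from the input. Part
(ii) applies in particular to the splittings given by tracks that are
not taut. Both parts follow quickly from the next theorem, whose proof
occupies Sections~\ref{sec:zip}--\ref{sec:rep}.

\begin{mainthm}\label{thm:bound}
From $C$ and $\kappa$ one can compute a number $B$ with the following
property. Every $\kappa$-narrow track $t\subset C$ is equivalent to a
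track in $C$ that has weight at most $B$ and misses every edge that $t$
misses.
\end{mainthm}

The proof gives $B\leq\exp\exp(\kappa^3n^{O(n)})$, where $n$ is the size
of $C$ after triangulation.

\subsection{Tautness cannot be omitted}\label{sec:example}

\begin{prop}
There is a finite polygonal 2-complex with fundamental group
$(F_2\times\Z)*\Z$ that contains infinitely many pairwise inequivalent
tracks with minimal 2-acylindrical dual trees.
\end{prop}

\begin{proof}
Let $R$ be a rose with petals $a$ and $b$, and let $z=\R/\Z$. Give
$X=R\times z$ its cell structure with two squares. Let
$\psi\colon R\to\R/\Z$ wrap $a$ once around at constant speed and send
$b$ to $0$. For $k\geq1$ put $\varphi_k(x,s)=\psi(x)+ks$. This is a
fibration of $X$ over the circle, whose fibres are connected $k$-fold
covers of $R$. So the kernel $L_k$ of the induced map $\pi_1(X)\to\Z$ is
free of rank $k+1$.

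Divide $a$ at its midpoint $v$ into edges $a_1,a_2$. Form $C$ from $X$
by attaching a loop $c$ at $v$, and a triangle whose sides are $a_1$,
$a_2$ and a new loop $a'$. Then $\pi_1(C)=\pi_1(X)*\langle c\rangle$.
Let $t_k$ consist of the fibres of $\varphi_k$ over $1/3$ and $2/3$,
joined by an arc that cuts off the corner $v$ of the triangle. This is a
separating track, and its fundamental group has image $L_k$.

The complementary region containing $v$ has image
$L_k*\langle c\rangle$. The other one contains a fibre and $a'$, so it
has image $\pi_1(X)$. Thus $t_k$ represents the nontrivial amalgam
\[
\pi_1(X)\;*_{L_k}\;\bigl(L_k*\langle c\rangle\bigr).
\]
Free factors are malnormal, and every arc of length 3 in the
Bass--Serre tree has an interior vertex of the second type. So the tree
is 2-acylindrical. The edge groups $L_k$ have different ranks, so no two
of the tracks are equivalent.
\end{proof}

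This group is torsion-free and has solvable word problem, so the theorem
of \cite{Tou} fails for arbitrary tracks. Here a lift of $z$ crosses one
component of $\tilde t_k$ twice in succession. The square $b\times z$
contains an essential closed strip of width $2k$, which is what
\cite[Lemma 4.12]{Tou} is meant to exclude.

\subsection{Detecting free decompositions}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Apply Theorem~\ref{thm:main} to the presentation complex, with
$\kappa=1$ and $S=\emptyset$. With the word problem we can test whether
$\pi_1(t_i)$ has trivial image in $G$ while the fundamental group of
each component of $C\setminus t_i$ has nontrivial image. If some $t_i$
passes this test, then $G$ is a nontrivial free product.

Conversely, let $T$ be the tree of a nontrivial free product
decomposition, and let $P$ be the pattern given by part (ii). Its tracks
have trivial image in $G$. An element that is hyperbolic in $T$ is
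hyperbolic in $T(P,C)$, and hence in $T(t,C)$ for any track $t$ of $P$
that contributes an edge to its axis. So some $t_i$ gives a nontrivial
splitting over the trivial group. As $G\not\cong\Z$, this $t_i$ passes
the test.
\end{proof}

\section{Zipping a track}\label{sec:zip}

\subsection{Triangle complexes}\label{sec:triangle}

A \emph{triangle complex} is a finite connected graph with finitely many
2-cells, each attached along a closed path that is divided into three
edge paths. These paths are the \emph{sides}, and they meet at the
\emph{corners}. A side may be long, and it may be constant. Tracks are
defined as before, so every arc cuts off a corner.

Let $t$ be a $\kappa$-narrow track in $C$. Draw the 2-cells as convex
polygons and the arcs as straight segments, and triangulate each polygon
by diagonals. Regard monogons and bigons as triangles with some constant
sides. Then $t$ is a track in the resulting triangle complex.

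A path through the triangles of one polygon that never leaves a triangle
by the side through which it entered must join two different sides of
the polygon. This has two consequences. First, every track in the
triangle complex is a track in $C$, of no greater weight. Second, a
closed strip of $t$ in the triangle complex becomes empty, or becomes a
closed strip in $C$, once we cancel each band that is followed by its
reverse. So $t$ is still $\kappa$-narrow.

From now on we may therefore assume that $C$ is a triangle complex whose
sides are single edges or constant. Let $n$ be its total number of
vertices, edges and corners. It has at most $n$ sides.

\begin{lem}\label{lem:equiv}
Let $f\colon K\to K'$ be a map of triangle complexes that induces an
isomorphism $f_\sharp$ of fundamental groups. Suppose that $f$ is
transverse to a track $s'\subset K'$, that $s=f^{-1}(s')$ is a pattern,
and that $s\to s'$ is the quotient map collapsing some disjoint
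connected subgraphs to points. Then $s$ is a track and $s\sim s'$.
\end{lem}

\begin{proof}
The graph $s$ is connected and $\pi_1(s)\to\pi_1(s')$ is onto. A lift of
$f$ to the universal covers induces an $f_\sharp$-equivariant map
$T(s,K)\to T(s',K')$. Each tree has one orbit of edges, and $f_\sharp$
matches the edge stabilizers. So the map is bijective on edges, and is
an isomorphism.
\end{proof}

\subsection{The complexes $K_r$}

Let $t$ be any track in $C$. Call the edges that it misses \emph{empty}.
Subdivide the other edges into \emph{letters}, each meeting $t$ once,
and call the new vertices \emph{joints}.

Suppose that $\ell$ arcs cut off a corner. The $i$th arc from the corner
\emph{pairs} the $i$th letters of the two sides, both oriented away from
the corner. Its \emph{depth} is $\ell-i+1$, so depth is counted from the
centre of the triangle. For $r\geq0$, let $\Gamma_r$ be the graph
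obtained from the subdivided 1-skeleton by identifying the letters
paired by each arc of depth greater than $r$. Since $t$ is two-sided, no
letter is identified with its reverse.

We make these identifications in the 2-complex one at a time. Take a
corner that is cut off by at least two arcs, and let $a,b$ be the first
letters of its two sides. Join their far ends by a \emph{chord} across
the 2-cell. A \emph{zip} collapses the small triangle bounded by $a$,
$b$ and the chord onto a single edge, along segments parallel to the
chord. The result is a triangle complex with a track, and the corner has
lost one arc.

For $r\geq1$, let $K_r$ be obtained from $C$ by zipping away all arcs of
depth greater than $r$, and let $t_r\subset K_r$ be the image of $t$.
The 1-skeleton of $K_r$ is $\Gamma_r$, and each side has length at most
$2r$. We pass from $K_{r+1}$ to $K_r$ by at most $n$ zips, and $K_r=C$
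for large $r$.

Since $t$ is connected, $\Gamma_0$ has only one letter. It is obtained
from $\Gamma_\kappa$ by at most $\kappa n$ identifications of letters.
Therefore
\begin{equation}\label{eq:small}
w(t_\kappa)\leq\kappa n+1 .
\end{equation}

\begin{lem}\label{lem:zip}
Let $f\colon K\to K'$ be a zip.
\begin{enumerate}[(a)]
\item The Euler characteristic of the 1-skeleton does not decrease.
\item The map $f_\sharp$ is onto. Its kernel is normally generated by
the chord if the chord is a loop, and is trivial otherwise.
\item If $f_\sharp$ is injective and $s'$ is any track in $K'$, then
$f^{-1}(s')$ is a track equivalent to $s'$, of weight at most $2w(s')$.
\end{enumerate}
\end{lem}

\begin{proof}
On the 1-skeleton, $f$ is a fold, or the identity if already $a=b$. The
attaching paths are replaced by their images, with one backtrack
cancelled. A fold removes one edge and at most one vertex, which gives
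(a). It is a homotopy equivalence of graphs if the far ends of $a$ and
$b$ are distinct. Otherwise its effect is to kill the loop $\ol ab$,
which is homotopic to the chord. This gives (b).

The preimage of $s'$ is obtained by replacing each point of $s'$ on the
edge $f(a)$ by an arc that cuts off the zipped corner. So (c) follows
from Lemma~\ref{lem:equiv}.
\end{proof}

The reason for stopping every corner at the same depth is the next
lemma. The \emph{$k$-window} of a joint consists of the $k$ letters on
each side of it in its edge of $C$, or as many as there are before the
edge ends.

\begin{lem}\label{lem:window}
Let $r\geq1$ and $0\leq k\leq r$. A pairing of depth greater than $r$
takes joints to joints. If it takes $v$ to $v'$, then parallel arcs of
depth greater than $r-k$ pair the $k$-window of $v$ with that of $v'$,
letter by letter. If $k\geq1$, these windows have more than $k$ letters.
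\end{lem}

\begin{proof}
Apart from the corner itself, the points identified by the pairing lie
at a common distance $i$ from the corner, with $1\leq i\leq\ell-r$. So
they are joints. On both sides, the window consists of the letters
numbered $\max(1,i-k+1),\dots,i+k$, and $i+k\leq\ell-(r-k)$.
\end{proof}

\subsection{Faithful tracks}

Write $q\colon C\to K_\kappa$ for the zipping map.

\begin{defn}
The track $t$ is \emph{faithful} if $q_\sharp$ is injective and the edge
path $q(e)$ is reduced for every edge $e$ of $C$.
\end{defn}

If $t$ is faithful, then by Lemma~\ref{lem:zip} every zip between $C$
and $K_\kappa$ induces an isomorphism of fundamental groups, and
$t\sim t_\kappa$.

\begin{lem}\label{lem:faithful}
A $\kappa$-narrow track is faithful.
\end{lem}

\begin{proof}
Suppose that the chord of some zip between $C$ and $K_\kappa$ is a loop.
Its ends in $C$ are then connected by a chain of chords that were
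collapsed earlier, so it is the image of a closed chain of chords in
$C$. By Lemma~\ref{lem:window}, the $\kappa$-windows along this chain
give a closed strip of width greater than $\kappa$. Hence the chain is
nullhomotopic. By Lemma~\ref{lem:zip}(b), $q_\sharp$ is injective.

Suppose that $q(e)$ backtracks at a joint $v$. Then a chain of pairings
of depth greater than $\kappa$ takes one of the two letters leaving $v$
to the other. The $\kappa$-windows along this chain give a M\"obius
strip of width greater than $\kappa$, which is impossible.
\end{proof}

The letters zipped at a corner $c$, read from the corner, spell a path
$x_c$ in $K_\kappa$. We call it the \emph{leg} at $c$. For each side $e$
of a triangle of $C$, running from a corner $c$ to a corner $c'$, we
have an equality of edge paths
\begin{equation}\label{eq:side}
q(e)=x_c\,y\,\ol{x_{c'}}.
\end{equation}
Here $y$ is the corresponding side in $K_\kappa$. It has length at most
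$2\kappa$, and it contains a letter if $e$ does.

\section{Bounding the periodicity}\label{sec:period}

Put
\[
D=2\kappa(7n)^{n+1},\qquad M=(n+2)D,\qquad E=(6\kappa n+1)(2M+1)+1 .
\]

\begin{prop}\label{prop:period}
Let $t$ be faithful, and suppose that some $q(e)$ contains $u^E$ for a
nonconstant path $u$. Then $t$ is equivalent to a faithful track
$t'\subset C$ with smaller weight and the same empty edges.
\end{prop}

The proof takes up this section. We find a second track $Z$ around which
$t$ spirals, and then unwind $t$ by a Dehn twist along $Z$.

\subsection{Blocks and bridges}

Replace $u$ by its primitive root, and then by its least cyclic
permutation in some lexicographic order. The power $u^{E-1}$ still
occurs. Now $u$ is a Lyndon word, so no proper nonempty prefix of $u$ is
also a suffix \cite[\S5.1]{Lot}. Thus two occurrences of $u$ in a path
cannot overlap. Nor can an occurrence of $u$ overlap one of $\ol u$,
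since the overlap would be a nonconstant reduced path equal to its own
reverse.

A \emph{copy} is an occurrence of $u$ or $\ol u$, oriented so that it
reads $u$. A \emph{block} is a maximal run of adjacent copies in one of
the paths $q(e)$, where each edge $e$ of $C$ is taken once. We regard it
as an oriented segment of $e$. A \emph{bridge} is a maximal run of
adjacent copies in a leg. We write $|I|$ for the number of copies in a
block or bridge $I$.

A leg is read along both sides of its corner. So a bridge lies in two
blocks, possibly equal, and \emph{matches} some copies of one with
copies of the other. Let $Y$ be the graph whose vertices are the blocks
and whose edges are the bridges.

Call a bridge \emph{special} if it is the last one in its leg, and
\emph{plain} otherwise. There are at most $n$ special bridges. Call a
copy \emph{central} for a side if it lies in neither of the legs in
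\eqref{eq:side}. A central copy contains a letter of $y$, so each side
has at most $2\kappa$ of them. Since a leg is an initial segment of both
sides at its corner, we have two facts.

\begin{enumerate}
\item[(B1)] A bridge and its two blocks have the same end nearest the
corner. A plain bridge is equal to both of its blocks.
\item[(B2)] Along any given side, a block is either a plain bridge, or
the union of at most two special bridges and at most $2\kappa$ central
copies.
\end{enumerate}

Number the copies of each block from 1, in the direction of $u$. Let $b$
be a bridge, oriented as an edge of $Y$ from $I$ to $J$. By (B1) it
matches copy $i$ of $I$, when it contains this copy, with copy $i+d(b)$
of $J$, where
\[
d(b)=\begin{cases}
0&\text{if $u$ points away from the corner,}\\
|J|-|I|&\text{if $u$ points towards the corner.}
\end{cases}
\]
In particular $d(b)=0$ if $b$ is plain.

Let $\beta(b)$ be the path that runs along the two sides, from the
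initial point of $I$ to the corner and then to the initial point of $J$.
Its image under $q$ reduces freely to $u^{-d(b)}$. Extend $d$ and
$\beta$ to edge paths in $Y$ by addition and concatenation.

\subsection{The shifts are bounded}

\begin{lem}\label{lem:shift}
Every embedded cycle $\gamma$ in $Y$ satisfies $|d(\gamma)|\leq D$.
\end{lem}

\begin{proof}
Suppose that $\Lambda=|d(\gamma)|>D$. Since $q_\sharp$ is an
isomorphism, $\beta(\gamma)$ represents a $\Lambda$th power in $G$. We
will contradict this by finding a homomorphism $G\to\Z$ whose value on
$\beta(\gamma)$ is small but not zero.

Let $Q=7n$. Dirichlet's theorem says that for any $n$ real numbers
$\xi_i$ there is an integer $p$ with $1\leq p\leq Q^n$ such that every
$p\xi_i$ is within $1/Q$ of an integer. Apply it to the numbers
$|b|/\Lambda$, where $b$ runs over the special bridges, and put
$\lambda=p/\Lambda$. By the choice of $D$ we have $2\kappa\lambda<1/Q$.

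For a block or bridge $I$, let
$\rho(I)=\lfloor\lambda|I|+\frac12\rfloor$. If a block $I$ is of the
second kind in (B2), then $\lambda|I|$ is within $3/Q<\frac12$ of the
sum of $\rho(b)$ over the bridges $b$ that it contains along that side.
So $\rho(I)$ equals this sum, and
\begin{equation}\label{eq:round}
\bigl|\rho(I)-\lambda|I|\bigr|\leq 3/Q .
\end{equation}
For a block of the first kind, $\rho(I)$ equals the corresponding sum
trivially.

Let $\omega$ be the integer cochain on the 1-skeleton of $C$, subdivided
at the ends of the blocks, that has value $\rho(I)$ on each block $I$
and is zero elsewhere. We have just seen that its value on a side is the
signed sum of $\rho$ over the bridges in the two legs. The boundary of a
triangle runs over each of its legs once in each direction, so $\omega$
vanishes on it. Thus $\omega$ defines a homomorphism $G\to\Z$.

Let $b$ be a bridge from $I$ to $J$. The blocks between $b$ and the
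corner are plain bridges, and they cancel in $\omega(\beta(b))$. So
$\omega(\beta(b))$ is $0$ or $\rho(I)-\rho(J)$, in the two cases of the
definition of $d(b)$. Hence $\omega(\beta(b))+\lambda d(b)$ is zero if
$b$ is plain. By \eqref{eq:round}, it has absolute value at most $6/Q$
if $b$ is special. Summing along $\gamma$ gives
\[
\bigl|\omega(\beta(\gamma))+\lambda d(\gamma)\bigr|\leq 6n/Q<1 .
\]
As $\lambda d(\gamma)=\pm p$, we get $|\omega(\beta(\gamma))|=p$. But
this number is a multiple of $\Lambda$, and $1\leq p<\Lambda$.
\end{proof}

\subsection{A track to twist along}

Choose a maximal forest in $Y$ that contains a maximal forest of the
subgraph of plain bridges. Add a constant to the numbering in each
block, so that the bridges of the forest match copies with equal
numbers. Call the new numbers \emph{heights}, and write $(I,i)$ for the
copy of height $i$ in $I$.

A bridge $b$ changes height by a constant $\delta(b)$, and $\delta=d$ on
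closed paths. Each bridge outside the forest closes up an embedded
cycle, which consists of plain bridges if $b$ is plain. So
$\delta(b)=0$ for plain bridges, and $|\delta(b)|\leq D$ for special
ones by Lemma~\ref{lem:shift}. Consequently
\begin{equation}\label{eq:drift}
|\delta|\leq nD\quad\text{on every path in $Y$ that repeats no edge.}
\end{equation}

Call an integer \emph{critical} if it is the height of a central copy,
or of the first or last copy of a special bridge in either of its
blocks. There are at most $2\kappa n+4n\leq6\kappa n$ critical integers.
Some block $I_0$ has at least $E-1$ copies, so it has $2M+1$ consecutive
heights none of which is critical. After adding one constant to all
heights, we may assume that these form the interval $[-M,M]$.

Call a block \emph{long} if it contains all the heights in $[-M,M]$.
Call a bridge \emph{long} if it contains all these heights in both of
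its blocks.

\begin{lem}\label{lem:long}
Along each side that runs over it, a long block contains exactly one
long bridge.
\end{lem}

\begin{proof}
Let $I$ be the block. The copy $(I,0)$ is not central, so along the
given side it lies in exactly one bridge $b$. Let $J$ be the other block
of $b$. If $b$ is plain, then it is all of $I$ and all of $J$ and
preserves heights, so it is long. If $b$ is special, then its end
heights are critical, so it contains all of $[-M,M]$ in $I$. Since
$|\delta(b)|\leq M$, it contains $(J,0)$. For the same reason as before,
it then contains all of $[-M,M]$ in $J$.
\end{proof}

Let $Z$ be the component containing $I_0$ of the graph of long blocks
and long bridges. We embed $Z$ in $C$. A vertex $I$ goes to the initial
point $z_I$ of $(I,0)$. An edge $b$ from $I$ to $J$ goes to an arc from
$z_I$ to $z_J$, drawn in the part of the triangle that is zipped onto
$b$. These parts have disjoint interiors. So by Lemma~\ref{lem:long},
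$Z$ is a track, with a transverse orientation given by the direction of
$u$. The image under $q$ of the arc $b$ is homotopic to $u^{-\delta(b)}$
relative to its endpoints.

\begin{lem}\label{lem:cycle}
The graph $Z$ contains an embedded cycle $\gamma$ such that
$m=\delta(\gamma)$ satisfies $1\leq m\leq D$.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:shift}, $\delta$ vanishes on all closed
paths in $Z$. Let $\eta(I)$ be its value on any path in $Z$ from $I_0$
to $I$. Then $|\eta(I)|\leq M$ by \eqref{eq:drift}. By
Lemma~\ref{lem:long}, the first letters of the copies $(I,\eta(I))$, for
$I\in Z$, are paired only with one another. So $q$ does not identify
them with the first letter of $(I_0,1)$. This is absurd, since all these
letters map to the first letter of $u$.
\end{proof}

For each vertex $I$ of $Z$, let $\zeta_I$ be a loop in $Z$ that follows
a shortest path from $I$ to $\gamma$, goes once around $\gamma$, and
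returns the same way. Then $\delta(\zeta_I)=m$ and
$q(\zeta_I)\simeq u^{-m}$.

\subsection{Unwinding}

Remove $m$ copies from every block and every bridge of $Z$. This gives
new paths $q'(e)$ and new legs $x'_c$. The paths are reduced, because no
block disappears. By Lemma~\ref{lem:long}, the equalities
\eqref{eq:side} still hold, with the same paths $y$.

We therefore obtain a map $q'\colon C\to K_\kappa$. It zips each corner
$c$ onto $x'_c$, and sends the rest of each triangle onto the
corresponding triangle of $K_\kappa$. Let $t'=q'^{-1}(t_\kappa)$. This
is a pattern with smaller weight than $t$ and with the same empty edges.

\begin{lem}\label{lem:twist}
The map $q'_\sharp$ is an isomorphism.
\end{lem}

\begin{proof}
For an edge $b$ of $Z$ from $I$ to $J$, the paths $\zeta_Ib$ and
$b\zeta_J$ have homotopic images under $q$. Since $q_\sharp$ is
injective, they are homotopic in $C$. So there is a homotopy from the
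inclusion $Z\to C$ to itself that moves each $z_I$ around $\zeta_I$.

Performing this homotopy across a collar of $Z$ defines a map
$\tau\colon C\to C$, the Dehn twist. It inserts $\zeta_I^{\pm1}$ into an
edge where the edge crosses $z_I$, with the sign of the crossing. The
loops $\zeta_I$ can be pushed out of the collar, so the reversed
homotopy gives an inverse to $\tau_\sharp$.

Inserting $u^{-m}$ into a block cancels $m$ copies. Hence
$q\tau(e)\simeq q'(e)$ for every edge $e$, and
$q'_\sharp=q_\sharp\tau_\sharp$.
\end{proof}

\begin{lem}\label{lem:connected}
Any two letters of $t'$ with the same image under $q'$ are connected by
a chain of the pairings given by the legs $x'_c$.
\end{lem}

\begin{proof}
Give each shortened block the heights it had before, except the top $m$.
A shortened bridge $b$ still changes height by $\delta(b)$, and it
contains the heights $[-M,M-m]$ in both of its blocks.

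Define a map $\phi$ from the old letters onto the new ones. In a block
$I$ of $Z$, it sends the copy $(I,i)$ to $(I,i)$ if $i<0$, and to
$(I,i-m)$ if $i\geq0$. Elsewhere it is the obvious bijection. It
preserves images in $K_\kappa$. The statement of the lemma holds for the
old letters, by the definition of $\Gamma_\kappa$. So it is enough to
show that $\phi$ takes letters paired by an old leg to letters connected
by a chain.

Such letters remain paired unless they lie in copies $(I,i)$ and $(J,j)$
that are matched by a bridge of $Z$, with $i<0\leq j$. In that case
$|i|,|j|\leq D$, and the images are $(I,i)$ and $(J,j-m)$. The shortened
bridge matches $(I,i)$ with $(J,j)$. It remains to connect $(J,j-m)$ to
$(J,j)$, and we do so by following the bridges of $\zeta_J$.

By \eqref{eq:drift}, the height stays within $nD$ of $j-m$ on the way to
$\gamma$ and around it. It stays within $nD$ of $j$ on the way back. So
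its absolute value never exceeds $(n+1)D\leq M-m$, and every step is a
matching by a shortened bridge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
Lemma~\ref{lem:connected} says that the fibres of $t'\to t_\kappa$ are
connected. By Lemmas~\ref{lem:twist} and~\ref{lem:equiv}, $t'$ is a
track and $t'\sim t_\kappa\sim t$.

A corner with a nonconstant leg carries exactly $\kappa$ arcs of
$t_\kappa$, and the other corners carry at most $\kappa$. So the arcs of
$t'$ collapsed by $q'$ are exactly those of depth greater than $\kappa$,
and $q'$ factors through the zipping map of $t'$. Since $q'_\sharp$ is
injective and the paths $q'(e)$ are reduced, $t'$ is faithful.
\end{proof}

\section{Repetitions}\label{sec:rep}

\subsection{The complexes $K_r$ have boundedly many shapes}

In this subsection $t$ is a faithful track for which no $q(e)$ contains
the $E$th power of a nonconstant path, and $r\geq\kappa$.

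\begin{lem}\label{lem:passes}
A side of $K_r$ runs over each oriented edge of $\Gamma_r$ at most
$2\kappa E$ times.
\end{lem}

\begin{proof}
Write $r=\kappa+k$. We may assume that the side comes from a segment of
an edge $e=a_1\cdots a_L$ of $C$, written as a sequence of letters.
Suppose that $a_i$ and $a_j$, with $i<j$, give the same oriented edge of
$\Gamma_r$. By Lemma~\ref{lem:window}, a chain of pairings of depth
greater than $\kappa$ carries the $k$-window at the end of $a_i$ onto
the $k$-window at the end of $a_j$, preserving centre and direction.

The forward halves of these windows have $\min(k,L-i)$ and $\min(k,L-j)$
letters. These numbers can be equal only if both are $k$. Hence
$q(a_{i+p})=q(a_{j+p})$ for $0\leq p\leq k$. So the path
$q(a_i\cdots a_{j+k})$ has period $j-i$ and length greater than $k+1$.
As it contains no $E$th power, $j-i>(k+1)/E$. The side has at most
$2(\kappa+k)\leq2\kappa(k+1)$ letters, and the bound follows.
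\end{proof}

In $\Gamma_r$, mark the images of the vertices of $C$, the corners of
$K_r$, and all vertices of valence at least 3. The edges of $C$ map to
reduced paths in $\Gamma_r$, since they do so in its quotient
$\Gamma_\kappa$. So every unmarked vertex has valence 2, and every side
is a reduced path between marked vertices. Erasing the unmarked vertices
therefore leaves a triangle complex. This complex, with its set of empty
edges, is the \emph{shape} of $K_r$.

\begin{lem}\label{lem:shape}
The shape of $K_r$ has at most $5n$ edges, and each of its sides has
length at most $20\kappa nE$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:zip}(a), $-\chi(\Gamma_r)\leq n$, so
$\sum_v(\mathrm{valence}(v)-2)\leq2n$. Only images of vertices of $C$
can have valence 1, so at most $3n$ vertices have valence 3 or more.
Thus the shape has at most $4n$ vertices, and hence at most $5n$ edges.
By Lemma~\ref{lem:passes}, a side runs over each of them at most
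$4\kappa E$ times.
\end{proof}

Let $N$ be the number of isomorphism classes of triangle complexes, with
a distinguished set of edges, that have at most $n$ sides and satisfy
the bounds of Lemma~\ref{lem:shape}. This number can be computed from
$n$ and $\kappa$. Counting the possible sides gives
$\log N=O(\kappa n^2E\log n)$.

\subsection{The proofs of Theorems~\ref{thm:bound} and~\ref{thm:main}:
the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Triangulate $C$ as in Section~\ref{sec:triangle}, and put
\[
B=2^{nN}(\kappa n+1).
\]
By Lemma~\ref{lem:faithful}, $t$ is faithful. After applying
Proposition~\ref{prop:period} finitely many times, we may assume that
$t$ is faithful and that no $q(e)$ contains an $E$th power.

For $r\geq\kappa$, let $W(r)$ be the least weight of a track in $K_r$
that is equivalent to $t$ and misses the empty edges. By
\eqref{eq:small} and Lemma~\ref{lem:zip}(c),
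\[
W(\kappa)\leq\kappa n+1,\qquad W(r+1)\leq2^n\,W(r).
\]
The number $W(r)$ depends only on the shape of $K_r$, since an
isomorphism of shapes carries each track to an equivalent one. So $W$
takes at most $N$ different values. Its running maximum therefore
increases fewer than $N$ times, each time by a factor of at most $2^n$.
Hence $W(r)\leq B$ for all $r$. Since $K_r=C$ for large $r$, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm builds $C_S$, computes the number $B$ of
Theorem~\ref{thm:bound} for $C_S$ and $\kappa$, and outputs all relative
tracks of weight at most $B$. To list them, it places at most $B$ points
on the edges other than the $e_h$, joins them in each 2-cell by disjoint
arcs between different sides in all possible ways, and keeps the results
that are connected and two-sided.

Suppose that $G$ has no element of order 2. If a relative pattern
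resolves a $\kappa$-acylindrical tree, then its tracks are
$\kappa$-narrow by Lemma~\ref{lem:narrow}. By Theorem~\ref{thm:bound},
each of them is equivalent to a track on the list. With
Lemma~\ref{lem:relative} this gives (ii), and also (i) for a taut track
in $C$. A taut relative track in $C_S$ resolves its own dual tree, which
gives the remaining case of (i).
\end{proof}

\end{document}
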